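\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}

\title{Conjugacy separability of graph manifold groups by Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wilton and Zalesskii that orientable graph manifolds have conjugacy separable fundamental groups. Profinite trees are replaced by two elementary facts: a rotation of the hyperbolic plane has only one fixed point, and a system of linear equations that can be solved modulo every integer can be solved in integers.
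\end{abstract}

A group is \emph{conjugacy separable} if any two elements that are conjugate in all of its finite quotients are conjugate in the group itself. By a \emph{graph manifold} we mean a compact, connected 3-manifold that can be cut into Seifert-fibred manifolds along finitely many disjoint incompressible tori. It may have boundary, and it may be Seifert-fibred or a torus bundle. This paper gives a new proof of the following result, which is Theorem D of \cite{WZ}.

\begin{letterthm}[Wilton, Zalesskii]\label{t:Main}
The fundamental group of every orientable graph manifold is conjugacy separable.
\end{letterthm}

The original proof takes place in the profinite completion. Wilton and Zalesskii show that the JSJ decomposition is efficient and that the action on its profinite Bass--Serre tree is 2-acylindrical, and they use the theory of profinite trees to prove a combination theorem. Its hypotheses are checked with the help of results of Niblo \cite{Niblo} and of Ribes, Segal and Zalesskii \cite{RSZ}. Twisted interval bundles over the Klein bottle then need a further argument in a double cover. The extension to all compact orientable 3-manifolds by Hamilton, Wilton and Zalesskii \cite{HWZ} rests on the same combination theorem.

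Our proof stays among discrete groups. We kill the $n$th powers in all the torus subgroups. Each Seifert-fibred piece is then replaced by a finite group or a virtual surface group, and the tori by finite groups, so the quotient is conjugacy separable by theorems of Martino \cite{Martino} and Dyer \cite{Dyer}. It remains to see that non-conjugate elements stay non-conjugate for suitable $n$. The point is that the boundary curves of the base orbifolds have become rotations of the hyperbolic plane, so we know \emph{exactly} how the conjugates of the edge groups intersect in the new vertex groups. This reduces conjugacy of hyperbolic elements to a system of linear congruences whose coefficients do not depend on $n$. Efficiency and acylindricity play no part, and the interval bundles are treated together with the other pieces. The only separability results that we quote are those in Theorem \ref{t:Quoted}.

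Several ingredients are borrowed. Hempel \cite{Hempel} matched quotients of adjacent pieces along the subgroups $n\Z^2$ in his proof of residual finiteness, and Martino \cite{Martino} handled a single Seifert-fibred manifold by killing a power of the fibre. Lemma \ref{l:Double} adapts the doubling trick of Long and Niblo \cite{LN,Niblo}. The equations in the edge groups that govern conjugacy were analysed by Pr\'eaux \cite{Preaux} in his solution of the conjugacy problem. The closest argument that we know is due to Dahmani, Hughes, Kudlinska and Touikan \cite{DHKT}, who use fillings to prove that free-by-cyclic groups are conjugacy separable. For unipotent monodromy of linear growth their groups resemble graph manifold groups, and in that case they also avoid profinite trees. They make the vertex groups finite, and control the intersections of edge groups with a theorem of Bridson and Wilton \cite{BW}. By leaving the vertex groups infinite we get that control from plane geometry.

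\section{Conjugacy and separability}

\subsection{Basic notions}

The cosets of the finite-index normal subgroups of a group $G$ form a basis for the \emph{profinite topology}, whose closed sets are called \emph{separable}. The group operations and all homomorphisms are continuous. Thus $G$ is conjugacy separable if and only if each conjugacy class $x^G$ is separable, and in that case the set of conjugate pairs is closed in $G\times G$.

\begin{thm}\label{t:Quoted}
The following groups are conjugacy separable.
\begin{enumerate}
\item The fundamental group of a compact Seifert-fibred 3-manifold \emph{(Martino \cite[Theorem 5.2]{Martino})}.
\item Any group whose quotient by some finite normal subgroup has a closed surface group as a subgroup of finite index \emph{(Martino \cite[Theorems 3.7 and 4.3]{Martino})}.
\item The fundamental group of a finite graph of conjugacy separable groups with finite edge groups \emph{(Dyer \cite{Dyer})}.
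\item Any polycyclic group \emph{(Remeslennikov \cite{Rem})}.
\end{enumerate}
\end{thm}

Dyer states (3) for amalgamated products and HNN extensions; the form above follows by induction on the number of edges.

\subsection{Conjugacy in graphs of groups}

Let $\G$ be a graph of groups \cite{Serre}. An oriented edge $e$ has an origin $o(e)$, a terminus $t(e)$, a reverse $\bar e$, a group $G_e=G_{\bar e}$ and monomorphisms $\iota_e:G_e\to G_{o(e)}$ and $\tau_e=\iota_{\bar e}:G_e\to G_{t(e)}$. A \emph{path} is a word $g_0e_1g_1\cdots e_kg_k$ in which consecutive edges alternate with elements of the corresponding vertex groups. Paths are taken modulo the relations $\bar e=e^{-1}$ and $\iota_e(c)e=e\tau_e(c)$. Conjugacy classes in $\pi_1(\G)$ correspond to loops, based at any vertex, up to conjugation by paths.

A loop $e_1a_1\cdots e_ka_k$ with $k\geq1$ is \emph{cyclically reduced} if $a_i\notin\tau_{e_i}(G_{e_i})$ whenever $e_{i+1}=\bar e_i$, indices being read modulo $k$. The next proposition is the standard conjugacy criterion, known for HNN extensions as Collins' Lemma \cite[Chapter IV]{LS}.

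\begin{prop}\label{p:Collins}
Every loop is conjugate to an element of a vertex group or to a cyclically reduced loop, but not to both.
\begin{enumerate}
\item Two elements of the disjoint union $\bigsqcup_vG_v$ are conjugate if and only if they are related by a sequence of \emph{moves} of two kinds: conjugating within a vertex group, and \emph{crossing an edge}, which replaces $\tau_e(c)$ by $\iota_e(c)$.
\item Cyclically reduced loops $a=e_1a_1\cdots e_ka_k$ and $b$ are conjugate if and only if $b$ has a cyclic permutation $e_1b_1\cdots e_kb_k$ for which there are $c_i\in G_{e_i}$ with
\[
\tau_{e_i}(c_i)\,a_i=b_i\,\iota_{e_{i+1}}(c_{i+1})\qquad(i\in\Z/k).
\]
\end{enumerate}
\end{prop}
\begin{pf}
A conjugate with the fewest edges can be taken to be of one of the two types. The first type fixes a vertex of the Bass--Serre tree, while the second translates an axis by $k$. The conditions in (1) and (2) are sufficient by the defining relations.

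If a reduced path $g_0e_1\cdots e_kg_k$ conjugates $a\in G_v$ into a vertex group and $k\geq1$, then $g_ka g_k^{-1}\in\tau_{e_k}(G_{e_k})$ by the normal form theorem \cite[I.5.2]{Serre}. So (1) follows by induction on $k$. In (2), a conjugating element carries the oriented axis of $a$ to that of $b$. After cyclically permuting $b$, we may assume that it carries the first edge of $a$ to the first edge of $b$, so that $\iota_{e_1}(c_1)a=b\,\iota_{e_1}(c_1)$ for some $c_1\in G_{e_1}$. Comparing these two reduced paths gives the remaining $c_i$.
\end{pf}

\section{Seifert-fibred pieces}

\subsection{Large and small pieces}

A \emph{piece} is a compact, orientable Seifert-fibred manifold $N$ with non-empty incompressible boundary, other than $T^2\times I$. We refer to \cite{Scott} for the standard facts about these manifolds and their base orbifolds. Throughout this section $P=\pi_1(N)$, and $A_1,\ldots,A_r\cong\Z^2$ are the \emph{cusp subgroups}, one chosen for each boundary torus. An element of $P$ is \emph{peripheral} if it is conjugate into some $A_j$.

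We call $N$ \emph{large} if its base orbifold $O$ has $\chi(O)<0$. In this case let $Z=\langle z\rangle$, where $z$ is the regular fibre. Then $P/Z=\pi_1(O)$ and $A_j=\langle d_j\rangle\times Z$, where $d_j$ projects to the $j$th boundary curve of $O$. Otherwise $N$ is the twisted interval bundle over the Klein bottle, and we call it \emph{small}. Then $r=1$ and $A_1$ has index two in $P$, and we put $Z=A_1$.

With this convention, $Z$ is always a normal subgroup of $P$ contained in every $A_j$, and
\begin{equation}\label{e:Malnormal}
A_i\cap gA_jg^{-1}=Z\quad\text{unless $i=j$ and $g\in A_i$.}
\end{equation}
This is obvious for a small piece. For a large piece it expresses the fact that, in a finite-area hyperbolic structure on the interior of $O$, the stabilizers of distinct parabolic fixed points intersect trivially.

\subsection{Doubling}

The two separability properties of the cusps that we need follow from Martino's theorem, applied to the double of $N$.

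\begin{lem}\label{l:Double}
The set of peripheral elements and the double cosets $A_ihA_j$ are separable in $P$.
\end{lem}
\begin{pf}
The double of $N$ along its boundary is Seifert-fibred, so its fundamental group $D$ is conjugacy separable. It splits as a graph of groups with two vertex groups, $P$ and a copy $P'$, and with one edge $\varepsilon_j$ from $P'$ to $P$ for each cusp. Write $g'$ for the copy of $g\in P$. Collapsing $\varepsilon_1$, we regard $P$ and $P'$ as subgroups, and the $\varepsilon_j$ as elements, of $D$.

By Proposition \ref{p:Collins} (1), $g$ is peripheral if and only if $g$ and $g'$ are conjugate in $D$. This is a closed condition on $g$.

Next consider the continuous map $\lambda:P\to D$ given by $\lambda(g)=\varepsilon_i\,g\,\bar\varepsilon_j\,(g')^{-1}$. We claim that $A_ihA_j$ is the preimage of the closed set $\lambda(h)^D$. If $x\in A_i$ and $y\in A_j$ then $\lambda(xhy)=x'\lambda(h)(x')^{-1}$. Conversely, suppose that $\lambda(g)$ and $\lambda(h)$ are conjugate. The loop $\lambda(g)$ is trivial if $i=j$ and $g\in A_i$, and is cyclically reduced otherwise. So either $i=j$ and $g,h\in A_i$, or Proposition \ref{p:Collins} (2) applies. In the second case the cyclic permutation is trivial, because $\varepsilon_i\neq\bar\varepsilon_j$, and the first equation gives $g\in A_ihA_j$.
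\end{pf}

\subsection{Dehn filling}

From now on \emph{the integer $n$ ranges over the factorials}, so that any given positive integer divides all large $n$.

\begin{defn}
The \emph{filling} $P(n)$ is the quotient of $P$ by the normal closure of the subgroups $nA_j=\{x^n\mid x\in A_j\}$. We write $\phi_n:P\to P(n)$ for the quotient map.
\end{defn}

The next lemma is the key to the proof. Its second part says that (\ref{e:Malnormal}) survives filling.

\begin{lem}\label{l:Filling}
The following hold for all large $n$.
\begin{enumerate}
\item The group $P(n)$ is conjugacy separable.
\item For every $g\in P(n)$ we have $\phi_n(A_i)\cap g\phi_n(A_j)g^{-1}=\phi_n(Z)$, unless $i=j$ and $g\in\phi_n(A_i)$.
\item For every $j$ we have $A_j\cap\ker\phi_n=nA_j$.
\end{enumerate}
\end{lem}
\begin{pf}
If $N$ is small then $nA_1$ is normal and of finite index, and all three statements are clear. Suppose that $N$ is large. Cap off each boundary curve of $O$ with a disc containing one cone point of order $n$. The resulting closed orbifold $O_n$ has Euler characteristic $\chi(O)+r/n$, so it is hyperbolic for large $n$. Since $\phi_n(Z)$ is finite and $P(n)/\phi_n(Z)=\pi_1(O_n)$, Theorem \ref{t:Quoted} (2) gives (1).

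The groups $P$ and $P(n)$ act on $\Hyp$ through $\pi_1(O_n)$. Each $d_j$ acts as a rotation of order $n$ about a point $x_j$. These points lie in distinct orbits, and the stabilizer of $x_j$ in $P(n)$ is $\phi_n(A_j)$. An element of the intersection in (2) acts as a rotation fixing the two distinct points $x_i$ and $gx_j$. It therefore acts trivially, and so lies in $\phi_n(Z)$. This proves (2).

For (3), let $K$ be the kernel of the action of $P$ on $\Hyp$, and let $\Sigma\subset\Hyp$ be the preimage of $O$. Thus $\Sigma$ is the plane with an open disc removed about each point $gx_j$, and $H_1(\Sigma)$ is free abelian on the boundary circles. The group $K/Z=\pi_1(\Sigma)$ is free, and $z$ is central in $K$ because $N$ and $\Sigma$ are orientable. Hence $K\cong\pi_1(\Sigma)\times Z$.

For $g\in P$, the element $gd_j^ng^{-1}\in K$ projects to the boundary circle about $gx_j$. Its class in $H_1(K)$ depends only on that circle, since the stabilizer of $x_j$ in $P$ is $KA_j$ and $A_j$ is abelian. These classes, together with that of $z$, therefore form a basis of $H_1(K)$. So there is a homomorphism $\theta:K\to\Z/n$ that sends $z$ to $1$ and every $gd_j^ng^{-1}$ to $0$. As $\ker\phi_n$ is generated by $z^n$ and the $gd_j^ng^{-1}$, it is contained in $\ker\theta$. Now suppose that $d_j^sz^t\in\ker\phi_n$. Then $n$ divides $s$ because this element lies in $K$, and applying $\theta$ shows that $n$ divides $t$.
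\end{pf}

\begin{lem}\label{l:Lifting}
Let $x\in P$.
\begin{enumerate}
\item If $S\subset P$ is separable and $x\notin S$, then $\phi_n(x)\notin\phi_n(S)$ for large $n$.
\item For each $i$, we have $\phi_n(x^P)\cap\phi_n(A_i)=\phi_n(x^P\cap A_i)$ for large $n$.
\end{enumerate}
\end{lem}
\begin{pf}
A finite quotient of $P$ factors through $P(n)$ as soon as its order divides $n$. This gives (1).

If $x$ is not peripheral then both sides of (2) are empty for large $n$, by (1) and Lemma \ref{l:Double}. If $x\in Z$ then $x^P\subset A_i$ and there is nothing to prove. In the remaining case $N$ is large and we may assume that $x\in A_j\smallsetminus Z$. As $A_j/Z\cong\Z$, Lemma \ref{l:Filling} (3) shows that $\phi_n(x)\notin\phi_n(Z)$ for large $n$. By Lemma \ref{l:Filling} (2), a conjugate $g\phi_n(x)g^{-1}$ can then lie in $\phi_n(A_i)$ only if $i=j$ and $g\in\phi_n(A_i)$, in which case it equals $\phi_n(x)$.
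\end{pf}

\section{Graph manifolds}

\subsection{Filling the graph of groups}\label{ss:Filling}

In this subsection $M$ is a closed, orientable 3-manifold obtained by gluing pieces along their boundary tori, and no two small pieces are glued to each other. Let $\G$ be the corresponding graph of groups and let $G=\pi_1(\G)=\pi_1(M)$. The cusp subgroups of $G_v$ are the groups $\tau_e(G_e)$ with $t(e)=v$. We write $Z_v$ for the subgroup $Z$ of $G_v$, and $z_v$ for its generator when $v$ is large. Edge groups are written additively.

By Lemma \ref{l:Filling} (3), for large $n$ there is a graph of groups $\G(n)$ on the same graph, with vertex groups $G_v(n)$ and edge groups $G_e/nG_e$. Let $G(n)$ be its fundamental group. The quotient maps combine to give a homomorphism $G\to G(n)$, also denoted by $\phi_n$. Before studying it, we need a finiteness property of $\G$.

\begin{lem}\label{l:Finite}
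Let $a\in G_v$, and let $X$ be the set of elements of $\bigsqcup_uG_u$ that are conjugate to $a$ in $\G$. Then $X$ is a finite union of conjugacy classes of vertex groups.
\end{lem}
\begin{pf}
If $a$ is not peripheral then $X=a^{G_v}$, by Proposition \ref{p:Collins} (1). So assume that $a$ is the image of an element $c$ of an edge group, and let $c$ be $m$ times a primitive element, where $m\geq0$.

We mark finitely many elements of the edge groups. First mark $c$, and mark $\tau_e^{-1}(z_{t(e)}^{\pm m})$ whenever $t(e)$ is large. Then, whenever $t(e)$ is small, close up the set of marked elements of $G_e$ under conjugation by $G_{t(e)}$. This at most doubles the set, and it is done at no more than one end of each edge. Every marked element is $m$ times a primitive element.

Suppose that $x\in G_e$ is marked, and that $\tau_e(x)$ is conjugate to $\tau_f(y)$ in a vertex group $G_u$. We claim that $y$ is marked. If $u$ is small, this holds by construction. If $u$ is large and $\tau_e(x)\notin Z_u$, then $f=e$ and $y=x$ by (\ref{e:Malnormal}). If $u$ is large and $\tau_e(x)\in Z_u$, then $\tau_e(x)=z_u^{\pm m}$, so $\tau_f(y)=z_u^{\pm m}$. This proves the claim.

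The union of the conjugacy classes, in the vertex groups, of the images of the marked elements is therefore closed under both kinds of move. It contains $a$, so it contains $X$.
\end{pf}

We come to the main step.

\begin{thm}\label{t:Filling}
If $a,b\in G$, and $\phi_n(a)$ is conjugate to $\phi_n(b)$ in $G(n)$ for infinitely many $n$, then $a$ is conjugate to $b$.
\end{thm}
\begin{pf}
We may assume that each of $a$ and $b$ is an element of a vertex group or a cyclically reduced loop. Cusp subgroups are separable by Lemma \ref{l:Double}, so by Lemma \ref{l:Lifting} (1) a cyclically reduced loop remains cyclically reduced in $\G(n)$ for large $n$. Hence $a$ and $b$ are of the same type.

\medskip
{\it Case 1.} Suppose that $a\in G_v$ and $b\in G_w$. Let $X$ be as in Lemma \ref{l:Finite}. Applying Lemma \ref{l:Lifting} (2) to each of its finitely many classes, we find that for large $n$
\[
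\phi_n(X)\cap\phi_n(\tau_e(G_e))=\phi_n(X\cap\tau_e(G_e))
\]
for every edge $e$. Since $X$ is closed under crossing edges in $\G$, it follows that $\phi_n(X)$ is closed under crossing edges in $\G(n)$. It is also closed under conjugation in the vertex groups, and it contains $\phi_n(a)$. By Proposition \ref{p:Collins} (1), $\phi_n(b)\in\phi_n(X\cap G_w)$ for infinitely many $n$. But $X\cap G_w$ is a finite union of conjugacy classes, so it is separable in $G_w$ by Theorem \ref{t:Quoted} (1). Lemma \ref{l:Lifting} (1) now gives $b\in X$.

\medskip
{\it Case 2.} Suppose that $a=e_1a_1\cdots e_ka_k$ and $b$ are cyclically reduced. Put $v_i=t(e_i)$, $\iota_i=\iota_{e_i}$ and $\tau_i=\tau_{e_i}$. Apply Proposition \ref{p:Collins} (2) in $\G(n)$. One cyclic permutation of $b$ occurs infinitely often, so we may assume that $b=e_1b_1\cdots e_kb_k$ and that, for infinitely many $n$, there are $c_i\in G_{e_i}$ for which the equations
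\begin{equation}\label{e:Conjugacy}
\tau_i(c_i)\,a_i=b_i\,\iota_{i+1}(c_{i+1})\qquad(i\in\Z/k)
\end{equation}
hold in the groups $G_{v_i}(n)$. We must solve them in the groups $G_{v_i}$.

By Lemmas \ref{l:Double} and \ref{l:Lifting} (1), $b_i$ lies in the double coset $\tau_i(G_{e_i})\,a_i\,\iota_{i+1}(G_{e_{i+1}})$. Fix $p_i\in G_{e_i}$ and $q_i\in G_{e_{i+1}}$ with $b_i=\tau_i(p_i)\,a_i\,\iota_{i+1}(q_i)^{-1}$. Then (\ref{e:Conjugacy}) can be rewritten as
\begin{equation}\label{e:Rewritten}
\tau_i(c_i-p_i)=a_i\,\iota_{i+1}(c_{i+1}-q_i)\,a_i^{-1}.
\end{equation}
As $Z_{v_i}$ is normal and lies in every cusp subgroup of $G_{v_i}$, there are homomorphisms $\alpha_i:Z_{v_i}\to G_{e_i}$ and $\beta_i:Z_{v_i}\to G_{e_{i+1}}$ defined by
\[
\tau_i(\alpha_i(y))=y=a_i\,\iota_{i+1}(\beta_i(y))\,a_i^{-1}.
\]

Suppose that (\ref{e:Rewritten}) holds in $G_{v_i}(n)$ for all $i$, with $n$ large. Since $\phi_n(a)$ is cyclically reduced, Lemma \ref{l:Filling} (2) shows that both sides equal $\phi_n(y_i)$ for some $y_i\in Z_{v_i}$. By Lemma \ref{l:Filling} (3), this means that
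\[
c_i\equiv p_i+\alpha_i(y_i)\quad\text{and}\quad c_{i+1}\equiv q_i+\beta_i(y_i)\pmod n.
\]
So the system
\begin{equation}\label{e:Linear}
\alpha_{i+1}(y_{i+1})-\beta_i(y_i)=q_i-p_{i+1}\qquad(i\in\Z/k)
\end{equation}
has a solution modulo $n$.

The left-hand side of (\ref{e:Linear}) defines a homomorphism $\bigoplus_iZ_{v_i}\to\bigoplus_iG_{e_{i+1}}$ that does not depend on $n$. Its cokernel is a finitely generated abelian group, in which the class of the right-hand side is divisible by infinitely many factorials. That class is therefore zero, so (\ref{e:Linear}) has an exact solution $(y_i)$. Now put $c_i=p_i+\alpha_i(y_i)$. Then $c_{i+1}=q_i+\beta_i(y_i)$, so both sides of (\ref{e:Rewritten}) equal $y_i$ in $G_{v_i}$. Hence (\ref{e:Conjugacy}) holds, and $a$ is conjugate to $b$.
\end{pf}

\subsection{Proof of Theorem \ref{t:Main}}

It remains to reduce to the setting of Subsection \ref{ss:Filling}. The reductions are the usual ones, and appear also in \cite{WZ}.

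\begin{pfof}{Theorem \ref{t:Main}}
Let $M$ be an orientable graph manifold. By Theorem \ref{t:Quoted} (1), we may assume that it is cut along at least one torus. No component of the result is a solid torus, so each has incompressible boundary. If $\partial M$ is non-empty, the double of $M$ is therefore a closed graph manifold, and it retracts onto $M$. A retract $H$ of a conjugacy separable group $L$ is conjugacy separable, because $x^H=x^L\cap H$ for $x\in H$. So we may assume that $M$ is closed. Let $G=\pi_1(M)$.

A component homeomorphic to $T^2\times I$ can be absorbed into a neighbour unless its two ends are glued to each other, in which case $G\cong\Z^2\rtimes\Z$. If two small pieces are glued together then they make up all of $M$, and the group of their common torus is normal in $G$ with quotient $\Z/2*\Z/2$. In both of these cases $G$ is polycyclic, and Theorem \ref{t:Quoted} (4) applies.

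In every other case $M$ is as in Subsection \ref{ss:Filling}. Let $a,b\in G$ be non-conjugate. By Theorem \ref{t:Filling}, their images in $G(n)$ are non-conjugate for large $n$. The edge groups of $\G(n)$ are finite and its vertex groups are conjugacy separable by Lemma \ref{l:Filling} (1), so $G(n)$ is conjugacy separable by Theorem \ref{t:Quoted} (3). Hence $a$ and $b$ have non-conjugate images in a finite quotient of $G(n)$, which is a finite quotient of $G$.
\end{pfof}

\begin{thebibliography}{99}

\bibitem{BW}
M.~R. Bridson and H.~Wilton.
\newblock The triviality problem for profinite completions.
\newblock {\em Invent. Math.}, 202:839--874, 2015.

\bibitem{DHKT}
F.~Dahmani, S.~Hughes, M.~Kudlinska and N.~Touikan.
\newblock Free-by-cyclic groups are conjugacy separable.
\newblock Preprint, arXiv:2509.22346.

\bibitem{Dyer}
J.~L. Dyer.
\newblock Separating conjugates in amalgamated free products and HNN extensions.
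\newblock {\em J. Austral. Math. Soc. Ser. A}, 29:35--51, 1980.

\bibitem{HWZ}
E.~Hamilton, H.~Wilton and P.~A. Zalesskii.
\newblock Separability of double cosets and conjugacy classes in 3-manifold groups.
\newblock {\em J. London Math. Soc. (2)}, 87:269--288, 2013.

\bibitem{Hempel}
J.~Hempel.
\newblock Residual finiteness for 3-manifolds.
\newblock In {\em Combinatorial group theory and topology}, Ann. of Math. Stud. 111, pages 379--396. Princeton University Press, 1987.

\bibitem{LN}
D.~D. Long and G.~A. Niblo.
\newblock Subgroup separability and 3-manifold groups.
\newblock {\em Math. Z.}, 207:209--215, 1991.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\newblock {\em Combinatorial group theory}.
\newblock Springer, 1977.

\bibitem{Martino}
A.~Martino.
\newblock A proof that all Seifert 3-manifold groups and all virtual surface groups are conjugacy separable.
\newblock {\em J. Algebra}, 313:773--781, 2007.
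\newblock Theorem numbers refer to arXiv:math/0505565.

\bibitem{Niblo}
G.~A. Niblo.
\newblock Separability properties of free groups and surface groups.
\newblock {\em J. Pure Appl. Algebra}, 78:77--84, 1992.

\bibitem{Preaux}
J.-P. Pr\'eaux.
\newblock Conjugacy problem in groups of oriented geometrizable 3-manifolds.
\newblock {\em Topology}, 45:171--208, 2006.

\bibitem{Rem}
V.~N. Remeslennikov.
\newblock Conjugacy in polycyclic groups.
\newblock {\em Algebra i Logika}, 8:712--725, 1969.

\bibitem{RSZ}
L.~Ribes, D.~Segal and P.~A. Zalesskii.
\newblock Conjugacy separability and free products of groups with cyclic amalgamation.
\newblock {\em J. London Math. Soc. (2)}, 57:609--628, 1998.

\bibitem{Scott}
P.~Scott.
\newblock The geometries of 3-manifolds.
\newblock {\em Bull. London Math. Soc.}, 15:401--487, 1983.

\bibitem{Serre}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

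\bibitem{WZ}
H.~Wilton and P.~A. Zalesskii.
\newblock Profinite properties of graph manifolds.
\newblock {\em Geom. Dedicata}, 147:29--45, 2010.
\newblock arXiv:0807.3727.

\end{thebibliography}

\end{document}
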